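# A short proof of Vasil'eva's theorem on the widths of an intersection of two mixed-norm balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vasil'eva showed that the Kolmogorov width of an intersection of two mixed-norm balls in $l^{m,k}_{q,\sigma}$, $2\le q,\sigma<\infty$, is equivalent to the least of five widths of single balls. We give a short self-contained proof, with an explicit constant. One averaging identity gives lower bounds, and the minimax theorem shows that the best of them matches the best upper bound. The five candidates come from the vertices of a square cut by two lines. The argument extends to arbitrary families of balls with any number of indices.

## 1. Introduction

Let $l^{m,k}_{p,\theta}$ be the space of real $m\times k$ matrices with the norm
$$\Big\|\big(\|(x_{ij})_{i=1}^m\|_{l_p^m}\big)_{j=1}^k\Big\|_{l_\theta^k},$$
and let $B^{m,k}_{p,\theta}$ be its unit ball. The Kolmogorov width of a set $M$ in a normed space $X$ is
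$$d_n(M,X)=\inf_{\dim L\le n}\ \sup_{x\in M}\operatorname{dist}_X(x,L),$$
where $L$ runs over linear subspaces.

Fix $2\le q,\sigma<\infty$ and an integer $0\le n\le mk/2$. For $i=1,2$ fix $1\le p_i\le q$, $1\le\theta_i\le\sigma$ and $\nu_i>0$. Put
$$X=l^{m,k}_{q,\sigma},\qquad M=\nu_1B^{m,k}_{p_1,\theta_1}\cap\nu_2B^{m,k}_{p_2,\theta_2}.$$
For $\lambda\in[0,1]$ define
$$\frac1{p(\lambda)}=\frac{1-\lambda}{p_1}+\frac\lambda{p_2},\qquad \frac1{\theta(\lambda)}=\frac{1-\lambda}{\theta_1}+\frac\lambda{\theta_2},\qquad \nu(\lambda)=\nu_1^{1-\lambda}\nu_2^\lambda,$$
$$\Phi(\lambda)=\nu(\lambda)\,d_n\big(B^{m,k}_{p(\lambda),\theta(\lambda)},X\big).$$
Let $\omega_{p,q}=\min\big\{\frac{1/p-1/q}{1/2-1/q},1\big\}$ for $q>2$, and let $\omega_{p,2}=1$. The five candidates are:

- $\Phi_1=\Phi(0)$ and $\Phi_2=\Phi(1)$;
- $\Phi_3=\Phi(\lambda)$, where $p(\lambda)=2$;
- $\Phi_4=\Phi(\lambda)$, where $\theta(\lambda)=2$;
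- $\Phi_5=\Phi(\lambda)$, where $p(\lambda)\in[2,q]$, $\theta(\lambda)\in[2,\sigma]$ and $\omega_{p(\lambda),q}=\omega_{\theta(\lambda),\sigma}$.

If no $\lambda\in[0,1]$ satisfies the condition, the candidate is $+\infty$. If several do, any one of them may be used.

**Theorem 1** (Vasil'eva [1], with an unspecified constant depending on $q,\sigma$). *Let $C=\sqrt{2\pi\max\{q,\sigma\}}$. Then*
$$\frac1{16\,C}\min_{1\le j\le5}\Phi_j\ \le\ d_n(M,X)\ \le\ \min_{1\le j\le5}\Phi_j .$$

### Previous proofs

The proof in [1] starts from two results of [2], which it first extends to all $n\le mk/2$. One is the order of the width of a single mixed-norm ball. The other is a lower bound for the widths of certain polytopes $V^{m,k}_{r,l}$. The arXiv version then uses twelve lemmas and eleven cases, most of them subdivided according to $n$ and $\nu_1/\nu_2$.

Vasil'eva later treated arbitrary families of balls with arbitrary exponents [3], and then any number of indices [4]. These are the strongest results I know, and the only other proofs. They also import the single-ball and polytope estimates. They put the parameters in general position, construct an extremal polytope separately for each type of minimal candidate, and then remove the general position assumption.

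### What is new

The contribution is the proof, together with its explicit constants.

1. One application of the minimax theorem replaces the case-by-case constructions. We never compare the candidates or compute the extremal block, and no general position argument is needed.
2. A short dual argument (Lemma 2) replaces the polytope estimate. It covers all $n\le mk/2$ at once, with constant $1/4$.
3. The single-ball theorem is not used. It follows from the same argument.

No result of [1–4] is assumed. The only fact about widths that we need is the classical upper bound for the Euclidean ball in $l_s^N$. The earlier proofs also rely on it, as a special case of the single-ball theorem. A short proof is included in the Appendix.

Averaging over signed permutations goes back to Gluskin, and rectangular blocks were used as test vectors in [2]. In Lemma 2, the idea of testing against a projected random functional and computing a trace is that of Malykhin and Ryutin [5, proof of Theorem 2]. They estimate the whole projected functional through weak moments. We split off its low-rank part and estimate only that part in the Euclidean norm, which gives the correct dependence on $n$.

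## 2. Notation and classical tools

Put $N=mk$. Let $|x|$ and $\langle x,f\rangle$ be the Euclidean norm and inner product on $\mathbb R^N$.

We index mixed norms by **reciprocal** exponents: for $a=(a_1,a_2)\in[0,1]^2$, $\|\cdot\|_a$ is the norm of $l^{m,k}_{1/a_1,1/a_2}$. Write $\mathbf 1=(1,1)$, $r^a=r_1^{a_1}r_2^{a_2}$ and $u_+=\max\{u,0\}$.

Hölder's inequality, applied first in $i$ and then in $j$, shows that the dual norm of $\|\cdot\|_a$ is $\|\cdot\|_{\mathbf 1-a}$, and that
$$\|x\|_{(1-t)a+tb}\le\|x\|_a^{1-t}\|x\|_b^t\qquad(0\le t\le1),\tag{1}$$
$$\|x\|_b\le m^{(b_1-a_1)_+}k^{(b_2-a_2)_+}\|x\|_a.\tag{2}$$
By the Hahn–Banach theorem, for any norm on $\mathbb R^N$,
$$\operatorname{dist}_X(x,L)=\max\{\langle x,f\rangle:\ f\perp L,\ \|f\|_{X^*}\le1\}.\tag{3}$$

We use two classical theorems.

**Minimax theorem** (von Neumann [6]). *If a function $\varphi(y,z)$ on a product of two convex polytopes is affine in $y$ and affine in $z$, then $\min_y\max_z\varphi=\max_z\min_y\varphi$.*

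**Width of the Euclidean ball** (Kashin [7], Gluskin [8]; proved in the Appendix with this constant). *For $2\le s<\infty$ and $1\le n\le N$ there is a subspace $L\subset\mathbb R^N$ with $\dim L\le n$ such that*
$$\operatorname{dist}_{l_s^N}(x,L)\le\sqrt{2\pi s}\;n^{-1/2}N^{1/s}\,|x|\qquad\text{for all }x.\tag{4}$$

Finally, for $\lambda,t\in[0,1]$ set
$$a(\lambda)=\Big(\frac1{p(\lambda)},\frac1{\theta(\lambda)}\Big),\qquad c(t)=(1-t)\Big(\frac1q,\frac1\sigma\Big)+t\Big(\frac12,\frac12\Big).$$
Both maps are affine. The norms $\|\cdot\|_{c(t)}$ join the norm of $X$ to the Euclidean norm. Put
$$\tau=\min\{1,\ n^{-1/2}m^{1/q}k^{1/\sigma}\}\qquad(\tau=1\text{ if }n=0),$$
$$W(\lambda,t)=\nu(\lambda)\,\tau^t\,m^{(c_1(t)-a_1(\lambda))_+}\,k^{(c_2(t)-a_2(\lambda))_+},\qquad w=\min_{[0,1]^2}W.$$

## 3. Proof of Theorem 1

Steps 1–3 show that $w/16\le d_n(M,X)\le Cw$. Step 4 finds where $W$ attains its minimum.

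### Step 1. Upper bounds

**Lemma 1.** *For all $\lambda,t\in[0,1]$,*
$$d_n(M,X)\le\Phi(\lambda)\le C\,W(\lambda,t).$$

*Proof.* By (1), $\|x\|_{a(\lambda)}\le\nu(\lambda)$ for $x\in M$. This gives the first inequality.

There is a subspace $L$ with $\dim L\le n$ and $\operatorname{dist}_X(x,L)\le C\tau|x|$ for all $x$. Indeed, if $\tau=1$, take $L=\{0\}$. Otherwise use (4) with $s=\max\{q,\sigma\}$ and the inequality $\|y\|_X\le m^{1/q}k^{1/\sigma}N^{-1/s}\|y\|_{l_s^N}$, which follows from (2).

Let $f\perp L$ and $\|f\|_{X^*}\le1$. By (3), $|f|^2\le\operatorname{dist}_X(f,L)\le C\tau|f|$, so $|f|\le C\tau$. By (1), $\|f\|_{\mathbf 1-c(t)}\le(C\tau)^t\le C\tau^t$. Applying (3) again, we get
$$\operatorname{dist}_X(x,L)\le C\tau^t\|x\|_{c(t)}\qquad\text{for all }x.$$
Bounding $\|x\|_{c(t)}$ in terms of $\|x\|_{a(\lambda)}$ by (2) gives the second inequality. ∎

### Step 2. Lower bounds

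**Lemma 2.** *If $x\in M$, $\|f\|_{X^*}\le1$ and $|f|\le\tau$, then $d_n(M,X)\ge\frac14\langle x,f\rangle$.*

*Proof.* We may assume $\langle x,f\rangle\ge0$. Let $g$ be the random operator that permutes the rows, permutes the columns, and multiplies each entry by a sign, all choices being uniform and independent. It preserves $M$ and all mixed norms. For every linear operator $T$ on $\mathbb R^N$ and all $y,z$,
$$\mathbb E\langle gy,Tgz\rangle=\frac{\operatorname{tr}T}{N}\langle y,z\rangle.\tag{5}$$
Indeed, the signs cancel the off-diagonal terms, and each position receives each of the $N$ entries with equal probability.

Let $\dim L\le n$ and $\delta=\sup_{y\in M}\operatorname{dist}_X(y,L)$. Let $P$ be the orthogonal projection onto $L$, and put $h=gf-Pgf$. Since $h\perp L$ and $\operatorname{tr}(I-P)\ge N/2$, formulas (5) and (3) give
$$\tfrac12\langle x,f\rangle\le\mathbb E\langle gx,h\rangle\le\delta\;\mathbb E\|h\|_{X^*}.$$
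By (5) again, $\mathbb E|Pgf|^2=\mathbb E\langle gf,Pgf\rangle\le n\tau^2/N$. Hence, by (2) and the definition of $\tau$,
$$\mathbb E\|h\|_{X^*}\le1+m^{\frac12-\frac1q}k^{\frac12-\frac1\sigma}\,\mathbb E|Pgf|\le1+m^{-\frac1q}k^{-\frac1\sigma}\sqrt n\,\tau\le2.$$
Thus $\delta\ge\frac14\langle x,f\rangle$. ∎

### Step 3. The bounds match

**Lemma 3.** $d_n(M,X)\ge w/16$.

*Proof.* For real $r=(r_1,r_2)\in[1,m]\times[1,k]$ put
$$F(\lambda,t;r)=\nu(\lambda)\,r^{-a(\lambda)}\cdot\tau^t\,r^{c(t)}.$$
Then $W(\lambda,t)=\max_rF(\lambda,t;r)$. The function $\log F$ is affine in $(\lambda,t)$ and affine in $(\log r_1,\log r_2)$. By the minimax theorem there is an $r$ with $\min_{\lambda,t}F(\lambda,t;r)=w$. That is, $\xi\eta=w$, where
$$\xi=\min_\lambda\nu(\lambda)\,r^{-a(\lambda)},\qquad\eta=\min_t\tau^t\,r^{c(t)}.$$

Let $e$ be the matrix with ones in an $\lfloor r_1\rfloor\times\lfloor r_2\rfloor$ block and zeros elsewhere. Then $\|e\|_b\le r^b$ for all $b\in[0,1]^2$, and $|e|^2\ge r_1r_2/4$. Put
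$$x=\xi e,\qquad f=\frac{\eta}{r_1r_2}\,e.$$
For all $\lambda$ and $t$,
$$\|x\|_{a(\lambda)}\le\xi\, r^{a(\lambda)}\le\nu(\lambda),\qquad\|f\|_{\mathbf 1-c(t)}\le\eta\, r^{-c(t)}\le\tau^t.$$
Taking $\lambda=0,1$ gives $x\in M$. Taking $t=0,1$ gives $\|f\|_{X^*}\le1$ and $|f|\le\tau$. Since $\langle x,f\rangle\ge\xi\eta/4=w/4$, Lemma 2 finishes the proof. ∎

### Step 4. The five candidates

The signs of the two affine functions $c_j(t)-a_j(\lambda)$ divide $[0,1]^2$ into at most four closed convex polygons, possibly degenerate. On each of them $\log W$ is affine. So $W$ attains its minimum at a vertex $(\lambda_*,t_*)$ of one of them. A vertex is the unique common solution of two of the six equations
$$\lambda=0,\quad\lambda=1,\quad t=0,\quad t=1,\quad a_1(\lambda)=c_1(t),\quad a_2(\lambda)=c_2(t).$$

We claim that $\Phi(\lambda_*)$ is one of $\Phi_1,\dots,\Phi_5$. This is clear if $\lambda_*\in\{0,1\}$. If $0<\lambda_*<1$, there are three possibilities for the pair of equations.

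- **$t=0$ and $a_j(\lambda)=c_j(t)$.** By uniqueness, $a_j$ is not constant. The hypotheses $p_i\le q$, $\theta_i\le\sigma$ give $a_j\ge c_j(0)$ on $[0,1]$. Equality at the interior point $\lambda_*$ is therefore impossible.

- **$t=1$ and $a_j(\lambda)=c_j(t)$.** Then $\lambda_*$ is the unique solution of $a_j(\lambda)=1/2$, so $\Phi(\lambda_*)$ is $\Phi_3$ or $\Phi_4$.

- **$a(\lambda)=c(t)$.** Suppose $q,\sigma>2$. The condition defining $\Phi_5$ says exactly that $a(\lambda)=c(t)$ for some $t\in[0,1]$, namely $t=\omega_{p(\lambda),q}=\omega_{\theta(\lambda),\sigma}$. So $\lambda_*$ is its only solution, and $\Phi(\lambda_*)=\Phi_5$. If $q=2$ or $\sigma=2$, one of the two equations reads $a_j(\lambda)=1/2$, with $a_j$ nonconstant by uniqueness. We then get $\Phi_3$ or $\Phi_4$ again.

This proves the claim. By Lemmas 1 and 3,
$$d_n(M,X)\le\min_j\Phi_j\le\Phi(\lambda_*)\le C\,W(\lambda_*,t_*)=Cw\le16\,C\,d_n(M,X).$$
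Theorem 1 is proved. ∎

## 4. Any number of balls and indices

The restrictions $p_i\le q$ and $\theta_i\le\sigma$ were used only in Step 4. Steps 1–3 also work in the setting of [3, 4], where the order of the width was first found, in a different form.

Consider $k_1\times\dots\times k_d$ arrays, and let $N=k_1\cdots k_d$. For $a\in[0,1]^d$, let $\|\cdot\|_a$ be the iterated norm with exponents $1/a_1,\dots,1/a_d$. Let $X$ have exponents $q_1,\dots,q_d\in[2,\infty)$. For $0\le n\le N/2$ put
$$c_j(t)=\frac{1-t}{q_j}+\frac t2,\qquad\tau=\min\Big\{1,\ n^{-1/2}\prod_jk_j^{1/q_j}\Big\}.$$

**Theorem 2.** *Let $A$ be a nonempty set, let $a^\alpha\in[0,1]^d$ and $\nu_\alpha>0$ for $\alpha\in A$, and let*
$$M=\{x:\ \|x\|_{a^\alpha}\le\nu_\alpha\text{ for all }\alpha\in A\}.$$
*For a finitely supported probability vector $\lambda$ on $A$, put $a(\lambda)=\sum\lambda_\alpha a^\alpha$ and $\nu(\lambda)=\prod\nu_\alpha^{\lambda_\alpha}$. Define*
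$$w=\inf_\lambda\ \min_{0\le t\le1}\ \nu(\lambda)\,\tau^t\prod_{j=1}^dk_j^{(c_j(t)-a_j(\lambda))_+}.$$
*Then*
$$2^{-d-2}\,w\le d_n(M,X)\le\sqrt{2\pi\max_jq_j}\;w.$$

*Proof.* Duality and inequalities (1), (2) hold for $d$ indices, by Hölder's inequality in each index. Lemmas 1 and 2 hold with the same proofs, with $g$ permuting the values of each index independently. Lemma 1 gives the upper bound.

For the lower bound, consider the compact sets
$$R_\alpha=\Big\{r\in\prod_j[1,k_j]:\ \nu_\alpha\, r^{-a^\alpha}\tau^t\,r^{c(t)}\ge w\ \text{ for all }t\in[0,1]\Big\}.$$
Any finitely many of them have a common point. This follows from the minimax theorem applied to $\log F$, with $\lambda$ ranging over the corresponding simplex. By compactness, all of them have a common point $r$.

Put $\xi=\inf_\alpha\nu_\alpha r^{-a^\alpha}$ and $\eta=\min_t\tau^tr^{c(t)}$, so that $\xi\eta\ge w$. Let $e$ be the indicator of a block with sides $\lfloor r_j\rfloor$. As in Lemma 3, the vectors $x=\xi e$ and $f=\eta e/(r_1\cdots r_d)$ satisfy the hypotheses of Lemma 2, and $\langle x,f\rangle\ge2^{-d}w$. ∎

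For one ball and $d=2$, this gives the single-ball estimates of [1–3] in one formula, valid for all $1\le p,\theta\le\infty$:
$$d_n(B^{m,k}_{p,\theta},l^{m,k}_{q,\sigma})\underset{q,\sigma}{\asymp}\min_{0\le t\le1}\tau^t\,m^{(c_1(t)-1/p)_+}\,k^{(c_2(t)-1/\theta)_+}.$$

## Appendix. Proof of the classical estimate (4)

This argument is not new. It is the standard symmetrization and contraction proof of the $M^*$ estimate; see, for example, [9].

Let $K$ be the unit ball of $(l_s^N)^*$. Let $\gamma_i,\gamma_i'$ $(1\le i\le n)$ be standard Gaussian vectors in $\mathbb R^N$ and let $\varepsilon_i$ be random signs, all independent. Put
$$Z=\sup_{f\in K}\sum_{i=1}^n\Big(\sqrt{2/\pi}\,|f|-|\langle\gamma_i,f\rangle|\Big).$$
Since $\mathbb E|\langle\gamma_i',f\rangle|=\sqrt{2/\pi}\,|f|$, Jensen's inequality and the symmetry between $\gamma_i$ and $\gamma_i'$ give
$$\mathbb EZ\le\mathbb E\sup_{f\in K}\sum_i\varepsilon_i\big(|\langle\gamma_i',f\rangle|-|\langle\gamma_i,f\rangle|\big)\le2\,\mathbb E\sup_{f\in K}\sum_i\varepsilon_i|\langle\gamma_i,f\rangle|.$$
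For bounded functions $u,v$ on $K$ we have
$$\sup(u+|v|)+\sup(u-|v|)\le\sup_{f,f'}\big(u(f)+u(f')+|v(f)-v(f')|\big)=\sup(u+v)+\sup(u-v).$$
Averaging over one sign at a time, we may therefore remove the absolute values:
$$\mathbb EZ\le2\,\mathbb E\Big\|\sum_i\varepsilon_i\gamma_i\Big\|_{l_s^N}=2\sqrt n\;\mathbb E\|\gamma_1\|_{l_s^N}\le2\sqrt{ns}\,N^{1/s}.$$
The last step uses the fact that a standard normal variable has $L_s$-norm at most $\sqrt s$.

Fix a realization with $Z\le2\sqrt{ns}\,N^{1/s}$, and let $L=\operatorname{span}\{\gamma_1,\dots,\gamma_n\}$. If $f\in K$ and $f\perp L$, then $n\sqrt{2/\pi}\,|f|\le Z$. Hence $|f|\le\sqrt{2\pi s}\,n^{-1/2}N^{1/s}$, and (3) gives (4). ∎

## References

1. A. A. Vasil'eva, *Estimates for the Kolmogorov widths of an intersection of two balls in a mixed norm*, Sb. Math. 215:1 (2024), 74–89; arXiv:2303.13147.
2. A. A. Vasil'eva, *Kolmogorov and linear widths of the weighted Besov classes with singularity at the origin*, J. Approx. Theory 167 (2013), 1–41.
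3. A. A. Vasil'eva, *Kolmogorov widths of an intersection of a family of balls in a mixed norm*, arXiv:2306.13795.
4. A. A. Vasil'eva, *Kolmogorov widths of an intersection of anisotropic finite-dimensional balls: case $2\le q_j<\infty$*, arXiv:2502.05131.
5. Yu. V. Malykhin, K. S. Ryutin, *Widths and rigidity of unconditional sets and random vectors*, Izv. Math. 89:2 (2025), 261–273; arXiv:2404.10098.
6. J. von Neumann, *Zur Theorie der Gesellschaftsspiele*, Math. Ann. 100 (1928), 295–320.
7. B. S. Kashin, *Diameters of some finite-dimensional sets and classes of smooth functions*, Math. USSR-Izv. 11 (1977), 317–333.
8. E. D. Gluskin, *Norms of random matrices and widths of finite-dimensional sets*, Math. USSR-Sb. 48 (1984), 173–182.
9. R. Vershynin, *Estimation in high dimensions: a geometric perspective*, in: Sampling Theory, a Renaissance, Birkhäuser, 2015, 3–66.
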